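\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\pf}{\noindent{\bf Proof.}\, }
\newcommand{\done}{$\quad\Box$\bigskip}

\title{The limit distribution of the largest eigenvalue\\ of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic distribution of the largest eigenvalue $\lambda_1$ of $G(n,p)$ in the whole range in which it tends to infinity, apart from the trivial case of a bounded number of missing edges. Its distribution function is, up to a uniform $o(1)$, the product of a normal distribution function with variance $2p(1-p)$ and a Poisson factor coming from the vertices of highest degree. This answers a question of Krivelevich and Sudakov. In particular, the central limit theorem of F\"uredi and Koml\'os, previously known for $np\ge B\log^4n$, holds down to the sharp threshold $np\sim\sqrt{2\log n/\log\log n}$. The variance has a different threshold, $np\sim2\sqrt{\log n/\log\log n}$.
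\end{abstract}

\section{Introduction}

Let $G=G(n,p)$ be the random graph on $V=\{1,\ldots,n\}$ in which pairs are joined independently with probability $p=p(n)$. We write $A$ for its adjacency matrix, $\lambda_1=\lambda_1(G)$ for the largest eigenvalue of $A$, and $\Delta$ for the maximum degree. We also put
$$d=np,\qquad \sigma=\sqrt{2p(1-p)}.$$
An event holds {\em almost surely} (a.s.) if its probability tends to one as $n\to\infty$.

Krivelevich and Sudakov \cite{KS} proved that a.s.\ $\lambda_1=(1+o(1))\max\{\sqrt\Delta,d\}$ whenever this maximum tends to infinity. They asked for a more accurate estimate and for the limit distribution of $\lambda_1$. This question has been approached from two sides.

For constant $p$, F\"uredi and Koml\'os \cite{FK} had shown that $\lambda_1$ is asymptotically normal with variance $\sigma^2$. Their theorem was extended to $d\ge n^{\epsilon}$ by Janson \cite{Jan}, to $d\ge\log^{6+\epsilon}n$ by Erd\H os, Knowles, Yau and Yin \cite{EKYY}, and to $d\ge B\log^4n$, for a constant $B$, by Diaconu \cite{Dia}. It was conjectured in \cite{EKYY} that $d\gg\log n$ suffices (see the discussion in \cite{Dia}). The bound $\Var\,\lambda_1=O(p)$ was proved by Lugosi, Mendelson and Zhivotovskiy \cite{LMZ} for $d\ge C\log^3n$, and by Lei \cite{Lei} for $d$ of order at least $\log n$.

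For small $d$, the vertices of high degree govern the edge of the spectrum \cite{BBK}. Alt, Ducatez and Knowles \cite{ADK} proved that the extreme eigenvalues form a Poisson process for $(\log\log n)^{4+\epsilon}\le d\le \log n$ and somewhat beyond, with the exception of one eigenvalue close to $d$. They located this eigenvalue well enough to describe how it overtakes the others, but did not find its distribution. Hiesmayr and McKenzie \cite{HM} obtained Poisson statistics for $\log^{-1/9}n\le d\le\log^{1/40}n$. Thus the law of $\lambda_1$ appears to have been unknown for $d$ between about $\sqrt{\log n/\log\log n}$ and $\log^4n$, and for $n^{-o(1)}\le d<\log^{-1/9}n$.

Here we give one formula which covers all these cases. We assume throughout that
\begin{equation}\label{range}
d\ge n^{-o(1)}\qquad\mbox{and}\qquad n^2(1-p)\to\infty .
\end{equation}
The first condition says exactly that $\max\{\sqrt\Delta,d\}$ tends to infinity. The two excluded ranges are elementary and are discussed in Section 4. Define
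$$\mu_k=n e^{-d}\frac{d^k}{k!},\qquad u=\max\{k:\mu_k\ge1\},\qquad M=\max\{d,\sqrt u\}.$$
In a sparse graph $u$ is within one of $\Delta$. Call a vertex a {\em hub} if its degree is at least $\frac34M^2$, and let $W$ be the set of hubs. Let $\theta=\theta(n,p)$ be a median of
$$\lambda_0=\lambda_1(G-W).$$
Let $T_j$ be the tree formed by the root and the next $j$ generations of a branching process whose offspring distribution is Poisson with mean $d$, and put
$$\Pi(t)=n\Pr\big[\mbox{the root of $T_3$ has degree at least $u-1$, and }\lambda_1(T_3)>t\big].$$
Finally, $\Phi$ is the standard normal distribution function and $\bar\Phi=1-\Phi$.

\begin{theo}\label{main}
Under (\ref{range}), uniformly in $t\in\mathbb R$,
$$\Pr[\lambda_1\le t]=\Phi\Big(\frac{t-\theta}{\sigma}\Big)\,e^{-\Pi(t)}+o(1).$$
\end{theo}

The next theorem describes the two factors more explicitly.

\begin{theo}\label{explicit}
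Assume (\ref{range}).

\noindent $(i)$\, If $d\ge(1-o(1))\sqrt u$, then $\theta=d+1+1/d+O(d^{-2}+\sqrt p)$.

\noindent $(ii)$\, If $u^{-0.9}\le d\le(1+o(1))\sqrt u$, then $e^{-\Pi(t)}=e^{-\Pi^*(t^2)}+o(1)$ uniformly in $t\ge0$, where
$$\Pi^*(s)=\sum_{\alpha=u-1}^{u+1}\mu_\alpha\,\bar\Phi\left(\sqrt{\frac\alpha d}\,\Big(s-\alpha-d-\frac{d^2}\alpha\Big)\right).$$

\noindent $(iii)$\, Let $d<u^{-0.9}$, and let $\beta$ be the largest number of vertices at distance two from a vertex of degree $\Delta$. Then a.s.\ $\lambda_1$ is attained on a component which is a tree of depth at most two, rooted at a vertex of degree $\Delta$, and $\lambda_1^2=\Delta+\beta/\Delta+O(\Delta^{-1.6})$. If $du^3\to0$, then a.s.\ $\lambda_1^2$ is equal to $\Delta$ or to $\frac12\big(\Delta+1+\sqrt{(\Delta-1)^2+4}\big)$.
\end{theo}

An expansion of the form (i) appears in \cite{ADK}; see also \cite{Jan}. Part (ii) agrees with \cite{ADK,HM} in the ranges treated there. For example, when $\mu_u\to\infty$ and $\mu_{u+1}\to0$ it gives a Gumbel law. From the two theorems we get the range of validity of the central limit theorem.

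\begin{coro}\label{threshold}
Assume (\ref{range}). If $d(d+1)\ge u$, then $(\lambda_1-\theta)/\sigma$ converges in distribution to a standard normal variable. If $d(d+1)\le u-4$, then a.s.\ $\lambda_1>\theta+n^{-1/4}$, and $\Pr[\lambda_1\le t]=e^{-\Pi(t)}+o(1)$ uniformly in $t$.
\end{coro}

The variance is sensitive to rare vertices of very high degree, and so its transition occurs later.

\begin{theo}\label{variance}
Assume (\ref{range}), let $p$ be bounded away from $1$, and let $d^2/u\to c$. If $2<c\le\infty$, then $\Var\,\lambda_1=(1+o(1))\sigma^2$ and $(\lambda_1-\E\lambda_1)/\sigma$ is asymptotically standard normal. If $1<c<2$, then $\Var\,\lambda_1=n^{1-c+o(1)}\gg p$.
\end{theo}

When $d=\log^{1/2+o(1)}n$ we have $u\sim2\log n/\log\log n$, which gives the two thresholds stated in the abstract. Theorem \ref{variance} contains the conjecture of \cite{EKYY} for $p$ bounded away from $1$.

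Several of our tools come from earlier work. The removal of stars is due to \cite{KS}, and it was combined with the theorem of Le, Levina and Vershynin \cite{LLV} in \cite{BBK}. The reduction to balls around hubs, and the role of their first two spheres, come from \cite{ADK,HM}. The Efron--Stein inequality was combined with delocalization of the first eigenvector in \cite{LMZ,Lei}. Our main new step is a delocalization bound which holds far below $d=\log n$. We build a positive supersolution by a leave-one-out recursion (compare \cite{AFWZ}) and use it as a weight in a discrete form of Moser's iteration \cite{Mos}. We then apply the Efron--Stein inequality to a Rayleigh quotient restricted to delocalized vectors, which removes the influence of the rare vertices.

Section 2 collects the properties of random graphs that we need. The theorems are proved in Section 3, and Section 4 contains some remarks and open problems.

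We use the following notation. The degree of $x$ is $D_x$, and $\bar d$ is the average degree. The variable $Z=(\bar d-\E\bar d)/\sigma$ is asymptotically standard normal by (\ref{range}). The subgraph induced by the ball of radius $j$ around $x$, rooted at $x$, is $B_j(x)$. We put $H=A-\E A$ and $\ee=\one/\sqrt n$, where $\one$ is the all-one vector. Restrictions to a set $S\subseteq V$ are written $A_S,H_S,\ee_S$, and the subscript $0$ stands for $S=V\setminus W$. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and
$$\|y\|_q=\Big(\frac1n\sum_x|y_x|^q\Big)^{1/q}$$
is the {\em normalized} $q$-norm. Terms $o_P(\cdot)$ are understood in probability. Logarithms are natural.

\section{Some properties of random graphs}

Condition (\ref{range}) implies $u\to\infty$. It is enough to prove our results along subsequences, so we assume from now on that
$$d^2/u\to c\in[0,\infty],$$
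and that each of the inequalities $d\ge u^{-0.9}$ and $p\le1/2$ holds either for all $n$ or for none. We start with the degrees.

\begin{lemma}\label{tails}
Fix $a>0$. Let $Y$ be Poisson with mean $d$, or binomial with parameters $n'\in[n/2,n]$ and $p$.

\noindent $(i)$\, If $c=\infty$, then $\Pr[Y\ge ad^2]$ is smaller than every fixed power of $1/n$.

\noindent $(ii)$\, If $c<\infty$, then $u/d\to\infty$, $u\le\log n$, and $\Pr[Y\ge(a+o(1))u]=n^{-a+o(1)}$. Given the presence of a fixed subgraph with bounded degrees, the probability that $j=O(1)$ given vertices all have degree at least $(a+o(1))u$ is at most $n^{-ja+o(1)}$.

\noindent $(iii)$\, If $c<\infty$, then $\mu_{u-k}\le((u+1)/d)^{k+1}$ for $-1\le k\le u$. Also $\mu_{u-1}\to\infty$ and $\sum_{k\ge u+2}\mu_k\to0$.
\end{lemma}

\pf We use the bound $\Pr[Y\ge k]\le(ed/k)^k$.

(i) It suffices to show that $d^2\log d/\log n\to\infty$. If $d^2\log d\le C\log n$ with $C\ge1$, then $k=\lfloor d^2/2C\rfloor$ satisfies $\mu_k\ge ne^{-d}d^{-k}\ge1$. So $u\ge k$, contrary to $c=\infty$.

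(ii) Since $d=O(\sqrt u)$, we have $u/d\to\infty$. Stirling's formula and $\mu_u\ge1>\mu_{u+1}$ give $u\log(u/d)=(1+o(1))\log n$. The tail estimate follows from the above upper bound and from $\Pr[Y=k]\ge(d/2k)^ke^{-2d}$. For the last claim, each of the $j$ vertices needs $(a+o(1))u$ edges which leave the $j$-set and do not belong to the given subgraph. These $j$ events are independent.

(iii) This follows from $\mu_k/\mu_{k+1}=(k+1)/d$ and the definition of $u$. \done

Next we compare balls in $G$ with the branching process, and show that the neighborhoods of the vertices of highest degree are asymptotically independent of the number of edges. The families of trees below may depend on $n$.

\begin{lemma}\label{poisson}
Let $c<\infty$.

\noindent $(i)$\, Let $j\le4$, and let $\cal T$ be a family of rooted trees with degrees at most $2u$. The expected number of vertices $x$ with $B_j(x)\in\cal T$ is $(1+o(1))n\Pr[T_j\in{\cal T}]$.

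\noindent $(ii)$\, Let $\cal T$ be a family of rooted trees whose roots have degree at least $u-1$. Let $X$ count the vertices $x$ with $B_3(x)\in\cal T$, and put $\pi=n\Pr[T_3\in{\cal T}]$. Then, uniformly in $\cal T$ and $y$,
$$\Pr[X=0,\ Z\le y]=e^{-\pi}\Phi(y)+o(1).$$

\noindent $(iii)$\, A.s.\ $u-1\le\Delta\le u+1$.
\end{lemma}

\pf (i) Let $\tau\in\cal T$ have depth at most $j$, and suppose that it has $b$ edges and $i$ vertices of depth less than $j$. Then $\Pr[T_j\cong\tau]=d^be^{-di}/|{\rm Aut}\,\tau|$. Since $b=n^{o(1)}$, the expected number of balls isomorphic to $\tau$ is
$$(1+o(1))\,n^{b+1}p^b(1-p)^{in}/|{\rm Aut}\,\tau|=(1+o(1))\,n\Pr[T_j\cong\tau],$$
uniformly in $\tau$.

(ii) By Lemma \ref{tails}(ii) we may discard the trees having a degree above $2u$. Fix $j$ and consider ordered $j$-tuples of distinct vertices counted by $X$. If two of their balls meet, then two of the roots are joined by a path of length at most six. By Lemma \ref{tails}(ii), the expected number of such tuples is at most $n^{j-1+o(1)}n^{-j+o(1)}=o(1)$.

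The count in (i) shows that the expected number of tuples with disjoint balls is $(1+o(1))\pi^j$. Specifying these balls fixes the status of $n^{1+o(1)}$ pairs, of which $n^{o(1)}$ are edges. The number of edges of $G$ has standard deviation $n^{1/2+o(1)}$, so $Z$ remains asymptotically standard normal under this conditioning. Hence
$$\E\big[X(X-1)\cdots(X-j+1)\,1_{Z\le y}\big]=(\Phi(y)+o(1))\pi^j+o(1).$$
If $\pi$ is bounded, the claim follows from the Bonferroni inequalities. If $\pi\to\infty$, then $X>0$ a.s.\ by Chebyshev's inequality.

(iii) The lower bound follows from (ii), since $\mu_{u-1}\to\infty$. The expected number of vertices of degree at least $u+2$ is $(1+o(1))\sum_{k\ge u+2}\mu_k+o(1)=o(1)$. \done

Put $r=2\lceil\log^2u\rceil$ if $d\ge u^{-0.9}$, and $r=n$ otherwise. In the second case $B_r(x)$ is the component of $x$.

\begin{lemma}\label{hubs}
If $c=\infty$, then a.s.\ $W=\emptyset$. If $c<\infty$, then a.s.\ $|W|\le n^{1/4+o(1)}$, no two hubs are joined by a path of length at most $2r+1$, and $B_r(x)$ is a tree for every hub $x$.
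\end{lemma}

\pf The first claim and the bound on $|W|$ follow from Lemma \ref{tails} and Markov's inequality. If $c<\infty$, then $\sum_{j\le2r+1}jd^j\le n^{o(1)}$ for both choices of $r$. The expected number of paths of length $j$ between hubs is at most $nd^jn^{-3/2+o(1)}$. If $B_r(x)$ contains a cycle, then $G$ contains a cycle together with a (possibly trivial) path from it to $x$, with $j\le2r+1$ edges in all. The expected number of these subgraphs with $x$ a hub is at most $jd^jn^{-3/4+o(1)}$. Now sum over $j$. \done

To bound $H$ we use the following case of \cite[Theorem 2.1]{LLV}. There is an absolute constant $C_0$ such that, for $d\ge1$, the following holds with probability at least $1-n^{-10}$. If $G'$ is obtained from $G$ by deleting some of the edges incident to a set of at most $10n/d$ vertices, then
\begin{equation}\label{llv}
\|A(G')-\E A\|\le C_0\big(\sqrt d+\sqrt{\Delta(G')}\big).
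\end{equation}
For $d<1$ we regard $G$ as a subgraph of $G(n,1/n)$. This shows that every subgraph $G'$ satisfies (\ref{llv}) with $\sqrt d$ replaced by a constant.

\begin{lemma}\label{norm}
Fix $\epsilon>0$. With probability $1-O(n^{-10})$, every $S\subseteq V$ satisfies
$$\|H_S\|\le\max_{x\in S}\sqrt{D_x}+\epsilon M.$$
\end{lemma}

\pf If $c=\infty$, apply (\ref{llv}) with $G'=G$, together with Lemma \ref{tails}(i). Let $c<\infty$, fix a small $\delta>0$, and put $U=\{x:D_x\ge\delta u\}$ and $j=\lceil13/\delta\rceil$. The expected number of copies of $K_{2,j}$ is at most $n^{2-j+o(1)}$. The expected number of trees with at most $2j$ edges which contain $j$ vertices of $U$ is at most $n^{1-j\delta+o(1)}$. So with probability $1-O(n^{-10})$ neither occurs. Then each $x\in U$ has at most $j^2$ neighbors which lie in $U$ or have a second neighbor in $U$.

Join each $x\in U$ to all its other neighbors. This gives a subgraph $F$ consisting of disjoint stars, each with at least $\delta u-j^2$ leaves. In particular $|U|\le10n/d$. The graph $G'$ obtained by deleting the edges of $F$ has maximum degree at most $\delta u$. Since $H=A(F)+(A(G')-\E A)$, and a star with $k$ leaves has norm $\sqrt k$, the lemma follows from (\ref{llv}) if $\delta$ is small enough. \done

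The next lemma supplies the weight for the delocalization argument.

\begin{lemma}\label{super}
Let $d\to\infty$, fix $\epsilon\in(0,1)$ and $q\ge1$, and put $z=(1+2\epsilon)d$. On the event ${\cal E}=\{\lambda_1\le(1+\epsilon)d\}$ define $\phi=z(z-A)^{-1}\one$. Then $\phi\ge\one$ and $A\phi\le z\phi$ coordinatewise, and $\E[1_{\cal E}\|\phi\|_q^q]=O(1)$.
\end{lemma}

\pf The inequalities follow from $\phi=\sum_{i\ge0}(A/z)^i\one$. Let $G_k$ be the subgraph induced by $\{1,\ldots,k\}$. Define ${\cal E}_k$ and $\phi^{(k)}$ for $G_k$ in the same way, with the same $d$ and $z$, and put $\phi^{(k)}=0$ outside ${\cal E}_k$. Note that ${\cal E}_k\subseteq{\cal E}_{k-1}$. All coordinates of $\phi^{(k)}$ have the same distribution. Let $a_k$ be the $q$-th root of their $q$-th moment.

Let $\av$ be the indicator vector of the neighbors of $k$ in $G_k$, and let $D$ be their number. Eliminating the first $k-1$ coordinates gives, on ${\cal E}_k$,
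$$\phi^{(k)}_k=\frac{z+\av^T\phi^{(k-1)}}{z-\av^T(z-A(G_{k-1}))^{-1}\av}.$$
The denominator is the reciprocal of a diagonal entry of $(z-A(G_k))^{-1}$, so it is at least $\epsilon d$. It is also at least $z-D/(\epsilon d)$. Let $g(D)$ be the larger of these two bounds. As $\av$ is independent of $G_{k-1}$, Minkowski's inequality, applied conditionally on $\av$, yields
$$a_k\le\frac z{\epsilon d}+\Big(\E\big[(D/g(D))^q\big]\Big)^{1/q}a_{k-1}.$$
The function $D/g(D)$ is increasing, so we may replace $D$ by a binomial variable with parameters $n$ and $p$. Then $D/g(D)$ tends to $1/(1+2\epsilon)$ in probability. It is at most $D/(\epsilon d)$, which has bounded moments of all orders. Therefore $a_k\le3/\epsilon+a_{k-1}/(1+\epsilon)$ for large $n$ and all $2\le k\le n$. Since $a_1=1$, we get $a_n=O(1)$. \done

We close this section with a routine count of walks. Put $w_k=\ee^TH^k\ee$, and note that $\E|H\ee|^2=\E w_2\le d$.

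\begin{lemma}\label{walks}
Let $d\ge1$. Then $\Var\,w_k=O(d^k/n)$ for fixed $k$. Moreover $\E w_1=0$, both $\E w_2$ and $\E w_3$ are $d(1+O(p))$, $\E w_4=2d^2(1+O(p))+O(d)$, $\E w_5=O(d^2)$ and $\E w_6=O(d^3)$.
\end{lemma}

\pf Expand $nw_k$ as a sum over walks of length $k$ in the complete graph. A walk contributes to the mean only if it uses each of its edges at least twice. The walks with $j\le k/2$ distinct edges contribute $O(n^{j+1}p^j/n)=O(d^j)$ to $\E w_k$. For $k=2,3$ they use a single edge, and for $k=4$ those with two edges have the form $xyxzx$ or $xyzyx$. This gives the means. A pair of walks contributes to the variance only if their union is connected and has $j\le k$ edges. The total contribution for a given $j$ is $O(n^{j+1}p^j/n^2)$. \done

\section{The proofs of the main results}

We begin with three deterministic facts. The {\em Perron vector} of $A_S$ is a nonnegative eigenvector $v$ for $\lambda_1(A_S)$, extended by zero to $V$ and normalized by $\|v\|_2=1$.

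\begin{prop}\label{det}
Let $S\subseteq V$, let $v$ be the Perron vector of $A_S$, and fix $\kappa\in(0,1)$.

\noindent $(i)$\, All eigenvalues of $A_S$ other than the largest have absolute value at most $\|H_S\|+p$. Suppose that $\|H\|\le2M$, $|H\ee|\le\delta M$ and $|V\setminus S|\le\delta^2n$, where $\delta\le1/2$. Then
$$d-O(\delta M+1)\le\lambda_1(A_S)\le\max\{d,\|H_S\|\}+O(\delta M+1).$$
If also $\|H_S\|\le(1-\kappa)d$, then $\|v-\one\|_2=O((\delta M+1)/d)$.

\noindent $(ii)$\, For every $q\in\{2,4,8,\ldots\}$ there are $\epsilon,C>0$, depending only on $q$ and $\kappa$, with the following property. If $\|H_S\|\le(1-\kappa)d$ and $\lambda_1(A_S)\ge(1-\epsilon)d$, and if $\phi\ge\one$ satisfies $A\phi\le(1+2\epsilon)d\phi$, then $\|v\|_q\le C\|\phi\|_{2q}$.

\noindent $(iii)$\, Consider a tree with largest eigenvalue $\sqrt s>0$ and root $x$. Let $L$ be the adjacency matrix of the forest left after deleting $x$, and let $\av$ be the indicator vector of the neighbors of $x$. Then $\av^T(t-L)^{-1}\av\le\sqrt s$ for $t\ge\sqrt s$, and
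$$s=\sum_{i\ge0}m_is^{-i},\qquad\mbox{where } m_i=|L^i\av|^2.$$
\end{prop}

\pf (i) We have $A_S+pI=H_S+d\,\ee_S\ee_S^T$, so the first claim follows by interlacing. Next, $|H_S\ee_S|\le|H\ee|+\|H\|\,|\ee-\ee_S|\le3\delta M$. Hence $A_S$ is within $O(\delta M+1)$ in norm of the block diagonal matrix which multiplies $\ee_S$ by $d$ and acts as the compression of $H_S$ on the orthogonal complement. The remaining claims follow from the perturbation bounds of Weyl and of Davis and Kahan.

(ii) Choose $\epsilon$ with $((1-\epsilon)/(1+2\epsilon))^q\ge1-\kappa/2$. Put $\lambda=\lambda_1(A_S)$, $z=(1+2\epsilon)d$ and $\chi_x=v_x/\phi_x$. For $2\le j\le q$ let $g_x=\phi_x\chi_x^j$. For $x\in S$, H\"older's inequality gives
$$(\lambda v_x)^j=\Big(\sum_{y\sim x}\phi_y\chi_y\Big)^j\le(z\phi_x)^{j-1}(Ag)_x .$$
Thus $(Ag)_x\ge\lambda^jz^{1-j}g_x\ge(1-\kappa/2)d\,g_x$. Since $g$ is nonnegative and supported on $S$,
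$$(1-\kappa/2)d\,|g|^2\le g^TAg\le(1-\kappa)d\,|g|^2+p\Big(\sum_xg_x\Big)^2 .$$
It follows that $\|g\|_2^2\le(2/\kappa)\|g\|_1^2$. Put $J(j)=\frac1n\sum_x\phi_x^2\chi_x^j$. Then $\|g\|_2^2=J(2j)$, and $\|g\|_1\le J(j)$ because $\phi\ge\one$. So $J(2j)\le(2/\kappa)J(j)^2$. Starting from $J(2)=1$, we get a bound on $J(2q)$ in terms of $q$ and $\kappa$. Finally, $\|v\|_q\le\|\chi\|_{2q}\|\phi\|_{2q}\le J(2q)^{1/2q}\|\phi\|_{2q}$.

(iii) As the tree is connected, $\|L\|<\sqrt s$. The eigenvalue equation gives $\av^T(\sqrt s-L)^{-1}\av=\sqrt s$, and $\av^T(t-L)^{-1}\av$ decreases in $t$. Now expand the resolvent in powers of $L$. The odd powers vanish, because the neighbors of $x$ lie in different components of the forest. \done

By Lemma \ref{norm} and the bounds on $\Delta$, a.s.
\begin{equation}\label{Hbound}
\|H\|\le\sqrt\Delta+o(M)\le(1+o(1))M,\qquad\|H_0\|\le(\sqrt3/2+o(1))M.
\end{equation}
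Also $|H\ee|=o(M)$ and $|W|=o(n)$ a.s., so Proposition \ref{det}(i) applies to $V$ and to $V\setminus W$ with $\delta=o(1)$. We conclude that a.s.
\begin{align}
&\lambda_0=(1+o(1))d\quad\mbox{and}\quad\lambda_1=(1+o(1))d&&\mbox{if }c\ge1,\label{rough1}\\
&\lambda_0\le\big(\sqrt{\max\{c,3/4\}}+o(1)\big)\sqrt u&&\mbox{if }c<1.\label{rough2}
\end{align}
The same estimates therefore hold for $\theta$ in place of $\lambda_0$.

We will obtain the normal factor by comparing the eigenvalue with the average degree.

\begin{lemma}\label{ES}
Let $K$ be a nonempty compact set of vectors $y$ with $\|y\|_2=1$, not depending on $G$. Let $f=\max_{y\in K}y^TAy/n$, and let $y=y(G)$ attain the maximum. Then
$$\Var(f-\bar d)\le\E R,\qquad\mbox{where }R=\frac4{n^2}\sum_{i<j}|H_{ij}|\,(y_iy_j-1)^2 .$$
Moreover $R\le8$, and
\begin{equation}\label{Rbound}
R\le\frac{12}n\,\|D+d\one\|_2\,\big(\|y-\one\|_8^2+\|y-\one\|_8^4\big),
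\end{equation}
where $D$ is the vector of degrees.
\end{lemma}

\pf We have $f-\bar d=\max_{y\in K}\frac2n\sum_{i<j}A_{ij}(y_iy_j-1)$. Let $y^+$ and $y^-$ be the maximizers when the pair $ij$ is made an edge and a non-edge, respectively. The difference between the two values of $f-\bar d$ lies between $\frac2n(y_i^-y_j^--1)$ and $\frac2n(y_i^+y_j^+-1)$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
$$\Var(f-\bar d)\le\frac{4p(1-p)}{n^2}\sum_{i<j}\E\big[(y_i^+y_j^+-1)^2+(y_i^-y_j^--1)^2\big]=\E R .$$
The bound $R\le8$ follows from $\sum_iy_i^2=n$. With $\zeta_i=(y_i-1)^2+(y_i-1)^4$ we have $(y_iy_j-1)^2\le3(\zeta_i+\zeta_j)$. Since $\sum_j|H_{ij}|\le D_i+d$, the Cauchy--Schwarz inequality gives (\ref{Rbound}). \done

Note that $\E\|D+d\one\|_2^2\le5d^2$ when $d\ge1$.

\begin{prop}\label{gauss}
If $c\ge1$, then $\lambda_0=\theta+\sigma Z+o_P(\sigma)$, and the Perron vector $v$ of $A_0$ a.s.\ satisfies $\|v\|_\infty\le n^{1/16}\log n$.
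\end{prop}

\pf Apply Proposition \ref{det}(ii) with $S=V\setminus W$, $\kappa=0.1$, $q=16$, and the vector $\phi$ of Lemma \ref{super}. Its hypotheses hold a.s.\ by (\ref{Hbound}) and (\ref{rough1}). So $\|v\|_{16}$ is bounded in probability, which gives the bound on $\|v\|_\infty$. By Proposition \ref{det}(i) we have $\|v-\one\|_2=o_P(1)$, and interpolation yields $\|v-\one\|_8=o_P(1)$.

Suppose that $p\le1/2$. There is a sequence $\eta\to0$ such that $v$ a.s.\ belongs to
$$K=\big\{y:\ \|y\|_2=1,\ \|y-\one\|_8\le\eta,\ \|y\|_\infty\le n^{1/16}\log n\big\}.$$
For this set, Lemma \ref{ES} gives $\Var(f-\bar d)=O(\eta^2p)=o(\sigma^2)$.

If $p>1/2$, then $W=\emptyset$ and a.s.\ all degrees are $(1+o(1))d$. Since $|\lambda_0v_x-D_x|\le n\|v-\one\|_2$, we get $\|v-\one\|_\infty=o_P(1)$. So we can take $K=\{y:\|y\|_2=1,\ \|y-\one\|_\infty\le\eta\}$ with $\eta\to0$. As $\E|H_{ij}|=\sigma^2$, we again have $\Var(f-\bar d)=O(\eta^2\sigma^2)$.

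In both cases $f=\E f+\sigma Z+o_P(\sigma)$, and $f\ge\lambda_0$ a.s.\ because $v\in K$. If $W=\emptyset$, then $f\le\lambda_0$. Otherwise we may assume that $c<\infty$, so that $\sigma=n^{-1/2+o(1)}$. Separating the edges incident to $W$, we get a.s.
$$f\le\lambda_0+\frac2n|W|\,\Delta\,\big(n^{1/16}\log n\big)^2\le\lambda_0+n^{-5/8+o(1)}=\lambda_0+o(\sigma).$$
Hence $\lambda_0=\E f+\sigma Z+o_P(\sigma)$, and taking medians gives $\theta=\E f+o(\sigma)$. \done

Now we put the hubs back. Let $\Lambda=\max_{x\in W}\lambda_1(B_r(x))$, with $\Lambda=0$ if $W$ is empty. If $c\le1$, then the vertices of degree at least $u-1$ are hubs, so a.s.\ $\Lambda\ge\sqrt{u-1}$.

\begin{prop}\label{decouple}
If $c<\infty$, then a.s.
$$\max\{\lambda_0,\Lambda\}\le\lambda_1\le\max\{\lambda_0+n^{-3/5},\ \Lambda+u^{-2}\}.$$
If $d<u^{-0.9}$, then a.s.\ $\lambda_1=\Lambda$.
\end{prop}

\pf The lower bound holds because $\lambda_1$ is monotone under taking subgraphs. If $d<u^{-0.9}$, then $\Lambda$ is the largest eigenvalue of the components containing hubs, and the other components have eigenvalues at most $\lambda_0<\Lambda$ by (\ref{rough2}).

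Let $d\ge u^{-0.9}$, and let $t$ be the claimed upper bound. Let $Q$ be the block of $A$ with rows in $V\setminus W$ and columns in $W$. By Lemma \ref{hubs}, $A_W=0$ and $Q^TQ$ is diagonal, so $\|Q\|^2\le\Delta$. Since $t>\lambda_0$, by the Schur complement criterion it suffices to show that $\|Q^T(t-A_0)^{-1}Q\|<t$. Write
$$Q^T(t-A_0)^{-1}Q=\sum_{k<r}t^{-k-1}Q^TA_0^kQ+Q^T(A_0/t)^r(t-A_0)^{-1}Q .$$
The first sum is a diagonal matrix, by Lemma \ref{hubs}. Its entry at $x$ counts only walks inside the tree $B_r(x)$, and is at most $\Lambda$ by Proposition \ref{det}(iii).

It remains to show that the last term has norm $o(u^{-2})$. By (\ref{Hbound})--(\ref{rough2}) and Proposition \ref{det}(i), there is a constant $\rho<1$ such that all eigenvalues of $A_0$ lie in $[-\rho t,\rho t]$, except for $\lambda_0$ when $c\ge1$. These eigenvalues contribute $O(\Delta\rho^r)=o(u^{-2})$. When $c\ge1$, Proposition \ref{gauss} shows that $\lambda_0$ contributes at most
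$$\frac{|Q^Tv|^2}{n(t-\lambda_0)}\le\frac{|W|\Delta^2\|v\|_\infty^2}{n^{2/5}}\le n^{-1/40+o(1)}=o(u^{-2}).\quad\Box$$

\medskip

Our next task is to compute $\Lambda$ when $c\le1$. Let $x$ be a hub of degree $\alpha=u-k$, where $k\ge-1$. Let $\beta$ and $\gamma$ be the numbers of vertices at distance two and three from $x$, and let $N_y$ be the number of children of $y$ in the tree $B_r(x)$. Let $\sqrt s$ be the largest eigenvalue of either $B_r(x)$ or $B_3(x)$. Then $s\ge\alpha$, and in Proposition \ref{det}(iii) we have
$$m_0=\alpha,\qquad m_1=\beta,\qquad m_2=\sum_{y\sim x}N_y^2+\gamma.$$
The matrix $L$ is a principal submatrix of $A_0$, and a.s.\ $\|L\|^2\le0.76u$ for all hubs. Indeed, for $d<u^{-0.9}$ this follows from (\ref{rough2}). Otherwise $B_r(x)$ has $n^{o(1)}$ vertices, so $\|L\|\le\|H_0\|+o(1)$. Hence $m_{i+1}\le0.76u\,m_i$, and if $s\ge0.9u$, then for every $j$
\begin{equation}\label{trunc}
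0\le s-\sum_{i<j}m_is^{-i}\le7m_js^{-j}.
\end{equation}
Let $\Lambda_3$ be the maximum of $\lambda_1(B_3(x))$ over the vertices of degree at least $u-1$. Put $\ell=\log u$, and write $\tO(y)$ for a quantity bounded in absolute value by $y$ times a fixed power of $\ell$.

\begin{prop}\label{local}
Let $c\le1$.

\noindent $(i)$\, Let $d\ge u^{-0.9}$, and let $\Psi$ be the maximum of $\alpha+(\beta+d^2)/\alpha$ over the vertices of degree at least $u-1$. Then a.s.\ both $\Lambda^2$ and $\Lambda_3^2$ are equal to $\Psi+\tO((d+1)/u)$.

\noindent $(ii)$\, If $d<u^{-0.9}$, then a.s.\ $\Lambda=\Lambda_3$, and the assertions of Theorem \ref{explicit}(iii) hold.
\end{prop}

\pf (i) Put $\xi=(k+2)\ell^2$. A Poisson variable with mean $\nu$ deviates from $\nu$ by more than $\sqrt{2\nu\xi}+\xi$ with probability at most $2e^{-\xi}$. So in $T_4$, given that the root has degree $\alpha$, the bounds
$$|\beta-d\alpha|\le\sqrt{2d\alpha\xi}+\xi,\qquad|\gamma-d\beta|\le\sqrt{2d\beta\xi}+\xi,\qquad|N_y-d|\le\sqrt{2d\xi}+\xi,$$
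the last one for all $y$ of depth $1$, $2$ or $3$, hold with probability $1-O(u^2e^{-\xi})$. Since $\mu_{u-k}\le u^{2k+2}$, Lemma \ref{poisson}(i) shows that a.s.\ they hold for every hub.

Some hub has $s\ge u-1$. For any such hub, (\ref{trunc}) gives $k-1\le7\beta/s=O(d+\xi/u)$, and so $k=O(d+1)$. From now on we consider only hubs with $k=O(d+1)$. Put $h=d+\xi=\tO(\sqrt u)$. Then
$$\beta/\alpha=d+\tO\big((k+2)^{1/2}u^{-1/4}\big)=d+\tO(1).$$
Also $(N_y-d)^2=O(h\xi)$ and $\gamma=d\beta+O(\beta+h\xi)$, so
$$m_2=\sum_{y\sim x}(N_y-d)^2+2d\beta-d^2\alpha+\gamma=2d^2\alpha+\tO(uh\xi).$$
The number $m_3$ depends only on the part of the forest of depth at most four. This part has maximum degree $O(h)$, and hence norm $O(\sqrt h)$. Thus $m_3=O(uh^3)=\tO(u^2h)$. Now (\ref{trunc}) yields
$$s=\alpha+\frac\beta s+\frac{2d^2\alpha}{s^2}+\tO(h\xi/u).$$
Here $h\xi/u=\tO(1)$ and $d^2=O(u)$, so $0\le s-\alpha\le d+\tO(1)$. It follows that $\beta/\alpha-\beta/s=(\beta/\alpha)(s-\alpha)/s=\tO(1)$, and therefore $s-\alpha=d+\tO(1)$. Substituting once more, we find that both $\beta/\alpha-\beta/s$ and $d^2\alpha/s^2$ are equal to $d^2/\alpha+\tO(h/u)$. Hence
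$$s=\alpha+\frac{\beta+d^2}\alpha+\tO(h\xi/u)=u-k+d+\frac{d^2}u+\tO\big((k+2)u^{-1/4}\big).$$
By the second expression, the maximum of $s$ is attained at a hub with $k\le1$. For these hubs $h\xi=\tO(d+1)$, and the first expression gives the claim.

(ii) A Poisson variable with mean at most $d(u+1)$ exceeds $b\ge u^{0.2}$ with probability at most $(3du^{0.8})^b\le(3d^{1/9})^b$. Also $\mu_{u-k}\le d^{-3(k+1)}$. By Lemma \ref{poisson}(i), a.s.\ every hub has $\beta\le(k+2)u^{0.2}$, and every hub with $k\le1$ has $\gamma\le3u^{0.2}$. If $s\ge u-1$, then (\ref{trunc}) gives $k-1\le8(k+2)u^{-0.8}$, and so $k\le1$. For $k\le1$ we have $m_2\le\beta^2+\gamma=O(u^{0.4})$, and (\ref{trunc}) yields
$$s=\alpha+\beta/\alpha+O(u^{-1.6}).$$
Thus $\Lambda$, which is equal to $\lambda_1$, is attained at a vertex whose pair $(\alpha,\beta)$ is lexicographically largest.

We claim that a.s.\ all such vertices have $\gamma=0$. Put $\mu_{\alpha,\beta}=\mu_\alpha e^{-d\alpha}(d\alpha)^\beta/\beta!$. For each $\alpha\in\{u-1,u,u+1\}$ take the largest $\beta$, if there is one, with $\mu_{\alpha,\beta}>\ell$. By Lemma \ref{poisson}(ii), these pairs a.s.\ occur in $G$. So the largest pair a.s.\ satisfies $\mu_{\alpha,\beta+1}\le\ell$, that is, $\mu_{\alpha,\beta}\le\ell(\beta+1)/(d\alpha)$. For a pair with this property, the expected number of vertices realizing it with $\gamma>0$ is $O(\mu_{\alpha,\beta}\,d\beta)=O(\ell\beta^2/u)$. The sum over the three values of $\alpha$ and over $\beta\le3u^{0.2}$ is $o(1)$. This proves the claim, and also that $\Lambda=\Lambda_3$.

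Finally, let $du^3\to0$, and choose $\omega\to\infty$ with $\omega du^3\to0$. Let $|\alpha-u|\le1$. If $\mu_{\alpha+1}>\omega$, then a.s.\ $\Delta\ne\alpha$. Otherwise, the expected number of vertices of degree $\alpha$ with $\beta\ge2$ is $O(\mu_\alpha(d\alpha)^2)=O(\omega du^3)$. So the extremal tree is a.s.\ a star, or a star with one edge subdivided. In the latter case $(\Delta-1)/s+1/(s-1)=1$, which gives the stated value. \done

We can now assemble the pieces.

\medskip\noindent
{\bf Proof of Theorems \ref{main} and \ref{explicit}.}\, We may let $t$ be an arbitrary function of $n$. When $c<\infty$, Lemmas \ref{poisson} and \ref{hubs} give
\begin{equation}\label{L3}
\Pr[\Lambda_3\le t]=e^{-\Pi(t)}+o(1).
\end{equation}
(The proof of Lemma \ref{hubs} shows, for every $c<\infty$, that a.s.\ $B_3(x)$ is a tree whenever $D_x\ge u-1$.)

We start with the case $c>1$. If $c=\infty$, then a.s.\ $\lambda_1=\lambda_0$. If $c<\infty$, then the balls $B_r(x)$ have $n^{o(1)}$ vertices, so a.s.\ both $\Lambda$ and $\Lambda_3$ are at most $\|H\|+o(1)\le(1+o(1))\sqrt u$. By (\ref{rough1}) and Proposition \ref{decouple}, $\lambda_1=\lambda_0+O(n^{-3/5})=\lambda_0+o(\sigma)$. In both cases Proposition \ref{gauss} yields
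$$\Pr[\lambda_1\le t]=\Phi((t-\theta)/\sigma)+o(1).$$
Fix $\epsilon\in(0,1)$ with $(1-\epsilon)^2c>1$. For $t<(1-\epsilon)d$ the right-hand side is $o(1)$, so it remains to check that $\Pi((1-\epsilon)d)\to0$. For $c<\infty$ this follows from (\ref{L3}). For $c=\infty$ it follows from Lemma \ref{tails}(i), because $\lambda_1(T_3)\le2\sqrt{\Delta(T_3)}$ and the expected number of vertices of $T_2$ is $1+d+d^2$.

Next let $c\le1$. For $t<\sqrt{u-1}$ we have $\Pi(t)\ge\mu_{u-1}\to\infty$, and both sides in Theorem \ref{main} are $o(1)$. If $c<1$ and $t\ge\sqrt{u-1}$, then the normal factor is $1-o(1)$ by (\ref{rough2}). So for $c<1$ we only need to show that $\Pr[\lambda_1\le t]=e^{-\Pi(t)}+o(1)$. When $d<u^{-0.9}$, this follows from (\ref{L3}), because a.s.\ $\lambda_1=\Lambda=\Lambda_3$ by Propositions \ref{decouple} and \ref{local}(ii). The latter proposition also contains Theorem \ref{explicit}(iii).

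Now suppose that $c\le1$ and $d\ge u^{-0.9}$. A vertex of degree $\alpha$ satisfies $\alpha+(\beta+d^2)/\alpha>s$ exactly when
$$\beta>d\alpha+y_\alpha\sqrt{d\alpha},\qquad\mbox{where }y_\alpha=\sqrt{\alpha/d}\,(s-\alpha-d-d^2/\alpha).$$
In the branching process $\beta$ is Poisson with mean $d\alpha\ge u^{0.1}/2$. By Cram\'er's theorem \cite[Section XVI.7]{Fel}, this event has probability $(1+o(1))\bar\Phi(y_\alpha)$, uniformly for $y_\alpha\le2\ell$. Values $y_\alpha>\ell$ are negligible, since $\mu_\alpha\le u^4$ for $\alpha\ge u-1$. A change of $s$ by $\tO((d+1)/u)$ changes $y_\alpha$ by $\tO(u^{-0.05})$, and for $y_\alpha\le2\ell$ this changes $\bar\Phi(y_\alpha)$ by a factor $1+o(1)$. So Lemma \ref{poisson}(ii) gives
$$\Pr\big[\Psi\le s+\tO((d+1)/u),\ Z\le y\big]=e^{-\Pi^*(s)}\Phi(y)+o(1).$$
By Proposition \ref{local}(i), each $Y\in\{\Lambda,\ \Lambda+u^{-2},\ \Lambda_3\}$ a.s.\ satisfies $Y^2=\Psi+\tO((d+1)/u)$. Therefore, for $t\ge0$,
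\begin{equation}\label{joint}
\Pr[Y\le t,\ Z\le y]=e^{-\Pi^*(t^2)}\Phi(y)+o(1).
\end{equation}
Comparing this with (\ref{L3}) proves Theorem \ref{explicit}(ii). If $c<1$, then a.s.\ $\Lambda\le\lambda_1\le\Lambda+u^{-2}$, and (\ref{joint}) finishes this case. If $c=1$, then both $\lambda_0$ and $\lambda_0+n^{-3/5}$ are $\theta+\sigma Z+o_P(\sigma)$. By (\ref{joint}), each of the two bounds in Proposition \ref{decouple} has distribution function $\Phi((t-\theta)/\sigma)e^{-\Pi(t)}+o(1)$. This completes the proof of Theorem \ref{main}.

It remains to prove Theorem \ref{explicit}(i), where $c\ge1$. The number $z=\lambda_0+p=(1+o(1))d$ is an eigenvalue of $H_0+d\,\ee_0\ee_0^T$, and $\|H_0\|\le0.9z$. Hence $d\,\ee_0^T(z-H_0)^{-1}\ee_0=1$, which gives
$$z=d\sum_{k=0}^5z^{-k}\ee_0^TH_0^k\ee_0+O\big(dz^{-6}\ee_0^TH_0^6\ee_0\big).$$
If $W=\emptyset$, then $\ee_0^TH_0^k\ee_0=w_k$. For $c<\infty$ the absolute row sums of $H$ are a.s.\ $n^{o(1)}$, so the two differ by at most $|W|n^{-1+o(1)}\le n^{-3/4+o(1)}$. By Lemma \ref{walks} and Chebyshev's inequality, with probability at least $0.9$,
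$$z=d+\frac{d^2}{z^2}+\frac{d^2}{z^3}+\frac{2d^3}{z^4}+O(d^{-2}+\sqrt p).$$
Successive substitution gives $z=d+O(1)$, then $z=d+1+O(1/d+\sqrt p)$, and finally $z=d+1+1/d+O(d^{-2}+\sqrt p)$. The median $\theta$ satisfies the same estimate. \done

\noindent
{\bf Proof of Corollary \ref{threshold}.}\, The cases $c>1$ and $c<1$ were settled in the preceding proof. Let $c=1$ and $t=\theta\pm n^{-1/4}$, and note that $n^{-1/4}\gg\sigma$. By Theorem \ref{explicit}(i), $t^2=d^2+2d+3+o(1)$. So the argument of $\bar\Phi$ in $\Pi^*(t^2)$ is
$$(1+o(1))\,u^{1/4}\big(d(d+1)+2-\alpha+o(1)\big).$$
If $d(d+1)\ge u$, this is at least $u^{1/4}/2$ for all three values of $\alpha$, and $\Pi^*(t^2)\to0$. If $d(d+1)\le u-4$, it tends to $-\infty$ for $\alpha=u-1$, and $\Pi^*(t^2)\to\infty$. Both claims now follow from Theorem \ref{main} and the monotonicity of $\Pi$. \done

\noindent
{\bf Proof of Theorem \ref{variance}.}\, Fix a small $\kappa>0$ with $(1-2\kappa)^2c>1$, and take $\epsilon$ from Proposition \ref{det}(ii) with $q=16$. Let $\cal G$ be the event that $\|H\|\le(1-\kappa)d$ and $|H\ee|\le\delta d$. Here $\delta$ is a constant so small that $\cal G$ implies $|\lambda_1-d|\le\epsilon d$, by Proposition \ref{det}(i). Lemma \ref{walks} gives $\Pr[w_2>\delta^2d^2]=O(1/(nd^2))=o(p)$. Together with Lemmas \ref{tails} and \ref{norm}, this shows that
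$$\Pr[{\cal G}^c]\le n^{1-(1-2\kappa)^2c+o(1)}+o(p),$$
where the first term is absent if $c=\infty$.

Apply Lemma \ref{ES} with $K$ the set of all nonnegative vectors with $\|y\|_2=1$. Then $f=\lambda_1$, and $y$ is the Perron vector of $A$. By Proposition \ref{det}(ii) and Lemma \ref{super}, $\E[1_{\cal G}\|y\|_{16}^{32}]=O(1)$. Also $\|y-\one\|_2=o_P(1)$ by Proposition \ref{det}(i). Interpolation and uniform integrability give $\E[1_{\cal G}\|y-\one\|_8^8]\to0$. By (\ref{Rbound}) and the Cauchy--Schwarz inequality, $\E[1_{\cal G}R]=o(p)$. Since $R\le8$, we obtain
$$\Var(\lambda_1-\bar d)\le o(p)+8\Pr[{\cal G}^c].$$
If $c>2$ and $\kappa$ is small, this is $o(\sigma^2)$. As $\Var\,\bar d=(1-1/n)\sigma^2$, both claims for $c>2$ follow.

If $1<c<2$, then letting $\kappa\to0$ gives $\Var\,\lambda_1\le n^{1-c+o(1)}$. For the lower bound, split $V$ into two halves and count, for each vertex of the smaller half, its neighbors in the other. These counts are independent, so Lemma \ref{tails}(ii) gives
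$$\Pr[\Delta\ge(1+\kappa)^2d^2]\ge n^{1-(1+\kappa)^2c+o(1)}.$$
On this event $\lambda_1\ge\sqrt\Delta\ge(1+\kappa)d$, whereas a.s.\ $\lambda_1=(1+o(1))d$. Hence $\Var\,\lambda_1\ge n^{1-(1+\kappa)^2c+o(1)}$ for every fixed $\kappa>0$. $\quad\Box$

\section{Concluding remarks}

We have found the asymptotic distribution of $\lambda_1(G(n,p))$ under (\ref{range}). Outside this range the problem is classical. If $d\le n^{-\epsilon}$, then a.s.\ all components are trees of bounded size. Those tree types whose expected number is bounded occur in asymptotically independent Poisson numbers (see \cite{Bol}), and this determines the law of $\lambda_1$. If $n^2(1-p)=O(1)$, then the complement of $G$ is a.s.\ a matching with an asymptotically Poisson number of edges, and $\lambda_1$ is a function of this number.

The centering constant $\theta$ is defined as a median. Theorem \ref{explicit}(i) is accurate enough to decide which of the two factors dominates, but it does not give $\theta$ to within $o(\sigma)$. For $d\ge n^\epsilon$ a power series for the centering was found by Janson \cite{Jan}. It would be interesting to have an explicit formula of this accuracy for polylogarithmic $d$.

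Krivelevich and Sudakov also asked about the structure of the first eigenvector. For $c>1$, Lemma \ref{super} and Proposition \ref{det}, applied with $S=V$, show that $\lambda_1$ is a.s.\ simple and that $\|v-\one\|_q=o_P(1)$ for every fixed $q$. In particular, the entries of the unit eigenvector are a.s.\ at most $n^{-1/2+o(1)}$.

Theorem \ref{variance} leaves open the order of the variance when $c\le1$, and the shape of the transition at $c=2$. One may also ask for the analogue of Theorem \ref{main} in the model with a fixed number of edges. There the term $\sigma Z$ disappears, and smaller fluctuations have to be identified.

\begin{thebibliography}{99}
\bibitem{AFWZ} E. Abbe, J. Fan, K. Wang and Y. Zhong, {\em Entrywise eigenvector analysis of random matrices with low expected rank}, Ann. Statist. 48 (2020), 1452--1474.
\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles, {\em Poisson statistics and localization at the spectral edge of sparse Erd\H os--R\'enyi graphs}, Ann. Probab. 51 (2023); arXiv:2106.12519.
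\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles, {\em Largest eigenvalues of sparse inhomogeneous Erd\H os--R\'enyi graphs}, Ann. Probab. 47 (2019), 1653--1676.
\bibitem{Bol} B. Bollob\'as, {\bf Random graphs}, 2nd ed., Cambridge University Press, 2001.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, {\bf Concentration inequalities}, Oxford University Press, 2013.
\bibitem{Dia} S. Diaconu, {\em Two CLTs for sparse random matrices}, arXiv:2210.09625.
\bibitem{EKYY} L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin, {\em Spectral statistics of Erd\H os--R\'enyi graphs I: Local semicircle law}, Ann. Probab. 41 (2013), 2279--2375.
\bibitem{Fel} W. Feller, {\bf An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, New York, 1971.
\bibitem{FK} Z. F\"uredi and J. Koml\'os, {\em The eigenvalues of random symmetric matrices}, Combinatorica 1 (1981), 233--241.
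\bibitem{HM} E. Hiesmayr and T. McKenzie, {\em The spectral edge of constant degree Erd\H os--R\'enyi graphs}, arXiv:2309.11007.
\bibitem{Jan} S. Janson, {\em The first eigenvalue of random graphs}, Combin. Probab. Comput. 14 (2005), 815--828.
\bibitem{KS} M. Krivelevich and B. Sudakov, {\em The largest eigenvalue of sparse random graphs}, Combin. Probab. Comput. 12 (2003), 61--72.
\bibitem{LLV} C. M. Le, E. Levina and R. Vershynin, {\em Concentration and regularization of random graphs}, Random Structures Algorithms 51 (2017), 538--561; arXiv:1506.00669.
\bibitem{Lei} L. Lei, {\em Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices}, arXiv:1909.04798.
\bibitem{LMZ} G. Lugosi, S. Mendelson and N. Zhivotovskiy, {\em Concentration of the spectral norm of Erd\H os--R\'enyi random graphs}, Bernoulli 26 (2020); arXiv:1801.02157.
\bibitem{Mos} J. Moser, {\em A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. 13 (1960), 457--468.
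\end{thebibliography}
\end{document}
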